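\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\OO}{\mathcal O}
\newcommand{\uv}{\underline{v}}
\newcommand{\ut}{\underline{t}}
\newcommand{\um}{\underline{m}}
\newcommand{\one}{\underline{1}}
\newcommand{\ind}{\mathbf 1}
\newcommand{\sm}[1]{{\stackrel{\bullet}{#1}}}
\DeclareMathOperator{\codim}{codim}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\title{On equivariant Poincar\'e series of plane filtrations:
a proof by linear algebra
\footnote{Math. Subject Class. 14B05, 16W70, 16W22.}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a finite group acting on $(\C^2,0)$, Campillo, Delgado and Gusein-Zade
expressed the equivariant Poincar\'e series of a divisorial filtration as a
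product over strata of the quotient of the exceptional divisor. We give a short
self-contained proof of their formula, for any finite group and any invariant
modification. The ends of the exceptional divisor are removed one orbit at a
time, and each step is a count of dimensions. The formula for filtrations
defined by invariant curves follows.
\end{abstract}

\section*{Introduction}

Product formulae for the Poincar\'e series of curve and divisorial filtrations
on the ring $\OO=\OO_{\C^2,0}$ were found in \cite{CDGa}, \cite{CDGb},
\cite{DG}. In \cite{CDG}, Campillo, Delgado and Gusein-Zade extended them to
functions equivariant under a finite group. Their proof writes the series as an
integral with respect to the Euler characteristic over an infinite dimensional
projective space. It truncates the series, blows up further according to the
order of truncation, and maps the functions to a space of divisors. It then
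uses the fact that the fibres are affine spaces, the Fubini formula, and the
formula for the Euler characteristics of symmetric powers. The later
generalizations \cite{CDGu}, \cite{CDGz} follow the same scheme. Another method
is due to N\'emethi \cite{N1}, who treats universal abelian covers of rational
singularities by means of the Riemann--Roch formula, Laufer's computation
sequences and a vanishing theorem.

Here we prove both theorems of \cite{CDG} (Theorems~\ref{theo1} and \ref{theo2}
below) without any of these tools. For the main one, Theorem~\ref{theo1}, the
modification stays fixed and nothing is truncated. We restrict functions to the
exceptional divisor, which is a tree of projective lines, and cut off an orbit
of ends of this tree. A section which vanishes at the points of the cut falls
into two independent pieces, and such sections contribute zero because
dimension is additive in direct sums. A section which does not vanish there
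satisfies all the conditions on the ends automatically, so the ends can be
forgotten. This gives the two-term recursion (\ref{rec}), which reduces the
theorem to the case of one line.

The closest earlier argument is in \cite[Section~3]{N1}, where an end vertex of
the graph is deleted in order to evaluate an alternating sum of Riemann--Roch
expressions. Arrangements of subspaces in the spaces of sections over the
exceptional curve appear in \cite{N2}. The use of products of curvettes comes
from \cite{CDGb}, \cite{DG}, and the case of one line is Klein's description of
semi-invariant binary forms \cite{K}. The function $\mu$ of Section~\ref{sec1}
is a valuation on subspace arrangements as in \cite{ER}. Its value is the Euler
characteristic of the projectivization, although we do not need this, and its
vanishing on products corresponds to a known property of Crapo's beta invariant
\cite{Cr}. What we add is the direct derivation of the recursion, for
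equivariant sections, from this vanishing. No result of these papers is
assumed.

Let a finite group $G$ act on $(\C^2,0)$. We choose coordinates in which the
action is linear, and put $g^*f=f\circ g^{-1}$. For a character
$\alpha:G\to\C^*$, let $\OO^\alpha$ be the space of {\em $\alpha$-equivariant}
germs, i.e.\ of $f\in\OO$ with $g^*f=\alpha(g)f$ for all $g\in G$. Given
divisorial or curve valuations $v_1,\dots,v_s$ ($s\ge1$), write
$\uv(f)=(v_1(f),\dots,v_s(f))$ and
$$
J^\alpha(\uv)=\{f\in\OO^\alpha:\uv(f)\ge\uv\},\qquad \uv\in\Z^s .
$$
These subspaces have finite codimension in $\OO^\alpha$. Let
$\one=(1,\dots,1)$, and let $R_1(G)$ be the integral group ring of the group of
characters.

\begin{definition}[\cite{CDG}]
The {\em equivariant Poincar\'e series} is
$P^G(\ut)=\sum_\alpha\alpha\,P^\alpha(\ut)\in R_1(G)[[t_1,\dots,t_s]]$, where
the power series $P^\alpha$ is determined by
\begin{equation}\label{defP}
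(\ut^{\one}-1)\,P^\alpha(\ut)=\prod_{i=1}^s(t_i-1)\cdot
\sum_{\uv\in\Z^s}\dim\bigl(J^\alpha(\uv)/J^\alpha(\uv+\one)\bigr)\,\ut^{\uv}.
\end{equation}
\end{definition}

\section{Poincar\'e series and dimensions of subspaces}\label{sec1}

Let $A$ be a complex vector space. The indicator functions $\ind_U$ of distinct
subspaces $U\subset A$ are linearly independent. Indeed, given a relation, take
a maximal subspace occurring in it and evaluate at a vector of this subspace
which lies in none of the others.

\begin{definition}
A set $B\subset A\setminus\{0\}$ is {\em elementary} if $\ind_B$ is a finite
sum $\sum_k c_k\ind_{U_k}$, where $c_k\in\Z$ and the $U_k$ are subspaces of
finite codimension. In this case we put $\mu(B)=-\sum_k c_k\codim U_k$.
\end{definition}

We apply $\mu$ only to sets $U\setminus(U_1\cup\dots\cup U_k)$ with $k\ge1$,
where all the subspaces have finite codimension. These are elementary, as one
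sees by expanding $\ind_U\prod_j(1-\ind_{U_j})$. For example,
$\mu(A\setminus\{0\})=\dim A$ if this dimension is finite.

\begin{lemma}\label{rules}
{\rm(a)} The function $\mu$ is additive on finite disjoint unions.

{\rm(b)} It is preserved by taking the preimage under a surjective linear map,
and by taking the image under an injective linear map with finite dimensional
cokernel.

{\rm(c)} If $B\subset A$ and $B'\subset A'$ are elementary, then
$\mu(B\times B')=0$ in $A\oplus A'$.
\end{lemma}

\begin{proof}
Part (a) is clear. Since $0\notin B$, one has $\sum c_k=0$. In (b) the
codimensions either stay the same or all increase by one constant. In (c),
$$
\mu(B\times B')=-\sum_{k,l}c_kc'_l\,(\codim U_k+\codim U'_l)=0.\qedhere
$$
\end{proof}

\begin{lemma}\label{coef}
The coefficient of $\ut^{\uv}$ in $P^\alpha(\ut)$ is
$\mu\{f\in\OO^\alpha:\uv(f)=\uv\}$.
\end{lemma}

\begin{proof}
This set is empty unless $\uv\ge0$. Its indicator function is
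$\sum_I(-1)^{|I|}\ind_{J^\alpha(\uv+\one_I)}$, where $I$ runs over the subsets
of $\{1,\dots,s\}$ and $\one_I$ is the characteristic vector of $I$. So the
values of $\mu$ are the coefficients of a power series, equal to
$-H\prod_i(1-t_i^{-1})$ with
$H=\sum_{\uv\in\Z^s}\codim J^\alpha(\uv)\,\ut^{\uv}$. This series satisfies
(\ref{defP}), because the sum in (\ref{defP}) is $(\ut^{-\one}-1)H$.
\end{proof}

\section{Equivariant sections on the exceptional divisor}\label{sec2}

Let $\pi:(X,D)\to(\C^2,0)$ be a non-empty sequence of point blow-ups such that
the action of $G$ lifts to $X$. The exceptional divisor $D$ is a tree of
projective lines $E_\sigma$, $\sigma\in\Gamma$. The line $E_0$ created by the
first blow-up is $G$-invariant. The symmetric matrix
$M=(m_{\sigma\tau})=-(E_\sigma\circ E_\tau)^{-1}$ has positive integer entries.
For $n\in\Z^\Gamma$, the line bundle
$$
L_n=\OO_X\Bigl(-\sum_\tau(nM)_\tau E_\tau\Bigr)
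$$
has degree $n_\sigma$ on $E_\sigma$. If $n$ is $G$-invariant, then $G$ acts on
$L_n$ through its action on meromorphic functions.

By a {\em subtree} we mean a connected $G$-invariant union $T$ of components of
$D$ which contains $E_0$. Let $\sm{T}$ be the set of smooth points of the curve
$T$. A {\em weight} is a monomial $w=\alpha z^n$ in variables $z_\sigma$, where
$\alpha$ is a character and $n\in\Z^\Gamma$ is $G$-invariant. It is
{\em supported on $T$} if $n_\sigma=0$ for $E_\sigma\not\subset T$. Let
$V_T(w)$ be the finite dimensional space of $\alpha$-equivariant sections of
$L_n|_T$. Let $F_T(w)\subset V_T(w)$ consist of the sections which vanish
identically on no component of $T$. Put
$$
c_T(w)=\mu(F_T(w)),\qquad
Z_T=\sum_{w\text{ supported on }T}c_T(w)\,w .
$$
This is a power series in the $z_\sigma$, since a bundle of negative degree on
a line has no non-zero sections.

We shall use the following property of a tree of lines.
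\begin{itemize}
\item[$(*)$] An effective divisor on $\sm{T}$ which has degree $n_\sigma$ on
each $E_\sigma\subset T$ is the divisor of a section of $L_n|_T$, and this
section is unique up to a constant factor.
\end{itemize}
Indeed, this holds on each line. Moving away from $E_0$, there is exactly one
way to rescale the section on each new line so that the values at the node
agree.

For $p\in\sm{T}$, let $h_p$ be the section whose divisor is the reduced orbit
$Gp$, with $n$ taken to be supported on $T$. By uniqueness it is equivariant.
Denote its weight by $w_p$. This weight does not change if $T$ is replaced by a
smaller subtree containing $p$. If $p\notin E_0$, then $h_p|_{E_0}$ spans the
one-dimensional space $H^0(E_0,L_n)$, so the character of $h_p$ is determined
by $n$. Thus, outside $E_0$, the weight $w_p$ depends only on $|Gp|$ and on the
component containing $p$. On $E_0$ all orbits of maximal size have the same
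weight, as the first part of the next proof shows.

\begin{proposition}\label{tree}
For every subtree $T$,
\begin{equation}\label{ZT}
Z_T=\prod_w(1-w)^{-\chi(Y_T(w))},\qquad\text{where}\quad
Y_T(w)=\{p\in\sm{T}:w_p=w\}/G .
\end{equation}
\end{proposition}

\begin{proof}
We use induction on the number of components.

{\em One line.} Let $T=E_0$. The quotient $E_0/G$ is a projective line. Let $N$
be the degree of the quotient map, let $p_1,\dots,p_l$ represent the orbits
with fewer than $N$ points, and let $e_i=N/|Gp_i|$ be the ramification indices.
If $Ga\ne Gb$ are orbits with $N$ points, then $h_a/h_b$ has the divisor of a
coordinate on $E_0/G$, and so it is such a coordinate. Hence $w_a=w_b=:w_*$,
and the pencil spanned by $h_a$ and $h_b$ contains all $h_p$ with $|Gp|=N$ and
all $h_{p_i}^{e_i}$. In particular $w_{p_i}^{e_i}=w_*$.

An equivariant section has an invariant divisor. Therefore the non-zero
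equivariant sections are exactly the products
$$
h_{p_1}^{r_1}\cdots h_{p_l}^{r_l}\,\Phi(h_a,h_b),\qquad 0\le r_i<e_i,
$$
where $\Phi\ne0$ is a binary form of some degree $d\ge0$. The order of this
product at $p_i$ is $r_i$ modulo $e_i$. The ratio of two sections of the same
weight is a function on $E_0/G$, so its order at $p_i$ is divisible by $e_i$.
Thus the weight $w=w_*^d\prod w_{p_i}^{r_i}$ determines the $r_i$, and then
$d$. It follows that $c_T(w)=\dim V_T(w)=d+1$ and
$$
Z_{E_0}=\frac1{(1-w_*)^2}\prod_{i=1}^l\frac{1-w_*}{1-w_{p_i}}\,.
$$
This is (\ref{ZT}), since a projective line with $l$ punctures has Euler
characteristic $2-l$.

{\em Removing an orbit of ends.} Let $T\ne E_0$, and let $E\ne E_0$ be a
component which meets the rest of $T$ in a single point $p$. The translates of
$E$ are pairwise disjoint. The other components of $T$ form a subtree $T'$,
which meets $GE$ in the orbit $Gp$ of smooth points of $T'$. The stabilizer of
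$E$ fixes $p$, so it acts on $E\setminus\{p\}\cong\C$ by rotations about some
point $q$. Below $h_p$ and $w_p$ refer to $T'$, while $h_q$ and $w_q$ refer
to $T$.

In passing from $T'$ to $T$, the quotient of the smooth part loses the orbit of
$p$. It gains the orbit of $q$ and a copy of $\C^*$ on which the weight is
constant. Since $\chi(\C^*)=0$, we have to prove that
\begin{equation}\label{step}
Z_T=\frac{1-w_p}{1-w_q}\,Z_{T'} .
\end{equation}
The orbit $Gq$ has one point on $E$. So each weight supported on $T$ is
uniquely of the form $w=w'w_q^k$, where $w'$ is supported on $T'$ and $k$ is
the degree on $E$. For $k<0$ one has $c_T(w)=0$. Thus (\ref{step}) says that
\begin{equation}\label{rec}
c_T(w'w_q^k)=c_{T'}(w')-c_{T'}(w'/w_p)\qquad\text{for }k\ge0 .
\end{equation}

A section over $T$ is a pair of sections, over $T'$ and over $GE$, which agree
on $Gp$. Consider first the elements of $F_T(w)$ which vanish at $p$, and hence
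on $Gp$. Their two parts are chosen independently, and neither may be zero. So
they form a product of two elementary sets, and contribute $0$ by
Lemma~\ref{rules}(c).

A section in $V_T(w)$ which does not vanish at $p$ is non-zero on every line of
$GE$. So the remaining elements of $F_T(w)$ form the preimage of
$$
B=\{h\in F_{T'}(w'):h(p)\ne0\}
$$
under the linear map $V_T(w)\to V_{T'}(w')$, $h\mapsto(h/h_q^k)|_{T'}$. (Note
that $h_q$ has no zeros on $T'$.) This map is surjective: as $k\ge0$, a section
over $T'$ extends to each line of $GE$, and the extension can be projected to
its $\alpha$-equivariant part by averaging over $G$. Hence $c_T(w)=\mu(B)$.
Finally, multiplication by $h_p$ is injective and maps $F_{T'}(w'/w_p)$ onto
$F_{T'}(w')\setminus B$. Now (\ref{rec}) follows from
Lemma~\ref{rules}(a),(b).
\end{proof}

\section{The formula for divisorial filtrations}\label{sec3}

Let $v_\sigma(f)$ be the order of $f\circ\pi$ along $E_\sigma$. In particular
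$v_0(f)$ is the multiplicity of $f$ at the origin. Choose any components
$E_1,\dots,E_s$ of $D$, with repetitions allowed, and let $P^G$ be the
equivariant Poincar\'e series of $v_1,\dots,v_s$.

We recall the notation of \cite{CDG}. A point $a\in E_0$ is a line
$\{\ell_a=0\}$ in $\C^2$. Let $u_a$ be the character of the equivariant form
$\prod_{b\in Ga}\ell_b$. For $p\in\sm{D}$, let $E_{\sigma(p)}$ be the component
containing $p$, and let $p_0\in E_0$ be the image of $p$ under the contraction
of all the other components to points of $E_0$. Fix a finite stratification
$\{\Xi\}$ of $\sm{D}/G$ with connected strata over which the quotient map is a
covering. For a point $p$ over $\Xi$, put
$$
u_\Xi=u_{p_0}^{\,m_{\sigma(p)0}|Gp|/|Gp_0|},\qquad
\um_{\,\Xi}=\sum_{q\in Gp}\um_{\,\sigma(q)},
$$
where $\um_{\,\sigma}=(m_{\sigma1},\dots,m_{\sigma s})$.

\begin{theorem}[{\cite[Theorem 1]{CDG}}]\label{theo1}
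$$
P^G(\ut)=\prod_\Xi\bigl(1-u_\Xi\,\ut^{\,\um_{\,\Xi}}\bigr)^{-\chi(\Xi)} .
$$
\end{theorem}

\begin{proof}
We show that this is (\ref{ZT}) for $T=D$, after the substitution
$z_\sigma=\ut^{\,\um_{\,\sigma}}$.

For $f\ne0$, let $n_\sigma(f)\ge0$ be the intersection number of $E_\sigma$
with the strict transform of the divisor of $f$. The divisor of $f\circ\pi$ has
zero intersection with each $E_\sigma$, so $v_\tau(f)=(n(f)M)_\tau$. If $f$ is
equivariant, then $n(f)$ is $G$-invariant. For $p\in\sm{D}$, let $f_p$ be a
reduced equation of a {\em curvette} at $p$, i.e.\ of the image of a smooth
germ transversal to $D$ at $p$. This curve is irreducible, with tangent $p_0$
and multiplicity $m_{\sigma(p)0}$.

{\em The left hand side.} Let $w=\alpha z^n$ be a weight with $n\ge0$. The
germs $f\in\OO$ with $v_\tau(f)\ge(nM)_\tau$ for all $\tau$ form an ideal
$J_n$. They lift to sections of $L_n$, and restriction to $D$ gives a
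$G$-linear map
$$
\rho:J_n\to H^0(D,L_n).
$$
The section $\rho(f)$ vanishes identically on $E_\tau$ if and only if
$v_\tau(f)>(nM)_\tau$. By $(*)$, the non-zero sections without zeros at the
nodes form a non-empty open subset of $H^0(D,L_n)$, so they span this space.
Such a section has a divisor $\sum k_p\,p$ on $\sm{D}$, and by $(*)$ it is
proportional to $\rho(\prod f_p^{k_p})$. Hence $\rho$ is surjective. By
averaging, it maps $J_n\cap\OO^\alpha$ onto $V_D(w)$, and Lemma~\ref{rules}(b)
gives
$$
\mu\{f\in\OO^\alpha\setminus\{0\}:n(f)=n\}=c_D(w).
$$
The set $\{f\in\OO^\alpha:\uv(f)=\uv\}$ is the disjoint union of these sets
over the finitely many invariant $n\ge0$ with
$\sum n_\sigma\um_{\,\sigma}=\uv$. By Lemma~\ref{coef}, the substitution turns
$Z_D$ into $P^G$.

{\em The right hand side.} A stratum $\Xi$ lies in the image of one component,
and $|Gp|$ is constant over it. If it contains an orbit of non-maximal size in
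$E_0$, it is a single point. So, by Section~\ref{sec2}, the weight
$w_p=\alpha z^n$ is constant over $\Xi$. The substitution turns $z^n$ into
$\ut^{\,\um_{\,\Xi}}$. To find $\alpha$, put $f=\prod_{q\in Gp}f_q$, so that
$\rho(f)$ is proportional to $h_p$. Then $g^*f-\alpha(g)f$ lies in $\ker\rho$,
and therefore has greater multiplicity than $f$. Thus $\alpha$ is the character
of the lowest homogeneous part of $f$. Up to a constant, this part is
$$
\prod_{q\in Gp}\ell_{q_0}^{\,m_{\sigma(p)0}}
=\Bigl(\prod_{b\in Gp_0}\ell_b\Bigr)^{m_{\sigma(p)0}|Gp|/|Gp_0|}.
$$
Hence $\alpha=u_\Xi$. Since $\chi(Y_D(w))$ is the sum of $\chi(\Xi)$ over the
strata of weight $w$, the theorem follows.
\end{proof}

\section{Examples}

{\bf 1.} Let $G$ be trivial. Then $Z_{E_0}=(1-z_0)^{-2}$, and attaching a line
$E_\tau$ to $E_\sigma$ multiplies the series by $(1-z_\sigma)/(1-z_\tau)$. If
$E_\sigma$ meets $\delta_\sigma$ other components of $D$, we obtain the formula
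of \cite{DG}:
$$
P(\ut)=\prod_\sigma(1-\ut^{\,\um_{\,\sigma}})^{\delta_\sigma-2}.
$$

\noindent
{\bf 2.} Let $G$ be the quaternion group, generated by $(x,y)\mapsto(ix,-iy)$
and $(x,y)\mapsto(iy,ix)$. Here $N=4$. The smaller orbits in $E_0$ are the
zeros of $xy$, $x^2-y^2$ and $x^2+y^2$. These forms have the three non-trivial
characters $\alpha_1,\alpha_2,\alpha_3$, so
$$
Z_{E_0}=\frac{1-z_0^4}{(1-\alpha_1z_0^2)(1-\alpha_2z_0^2)(1-\alpha_3z_0^2)}\,.
$$
Blow up twice more along the strict transform of each of the six corresponding
lines. This attaches six chains of length two to $E_0$. Along each orbit of
chains the factors (\ref{step}) telescope, and $\alpha_jz_0^2$ is replaced by
the weight of the point where the strict transform meets $D$. For the
valuations of $E_0$ and of one end from each orbit we get
$$
P^G(\ut)=\frac{1-\ut^{(4,4,4,4)}}
{(1-\alpha_1\ut^{(2,4,2,2)})(1-\alpha_2\ut^{(2,2,4,2)})
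(1-\alpha_3\ut^{(2,2,2,4)})}\,,
$$
in agreement with \cite[Section 3, Example 3]{CDG}.

\section{The formula for invariant curves}

Let $(C,0)\subset(\C^2,0)$ be a $G$-invariant curve with branches
$C_1,\dots,C_r$. Let $v_i(f)$ now denote the order of $f$ on the normalization
of $C_i$, and let $P^G_C$ be the equivariant Poincar\'e series of these
valuations. Let $\pi$ be an invariant embedded resolution of $C$. The strict
transform of $C_i$ meets $D$ at a point $a_i$ of a component $E_{\sigma(i)}$.
Take a stratification $\{\Xi'\}$ of $(\sm{D}\setminus\{a_1,\dots,a_r\})/G$ as
in Section~\ref{sec3}, and define $u_{\Xi'}$ and $\um_{\,\Xi'}$ as there, using
the components $E_{\sigma(1)},\dots,E_{\sigma(r)}$. As in \cite{N1}, the
formula for curves is a consequence of the divisorial formula for all
modifications.

\begin{theorem}[{\cite[Theorem 2]{CDG}}]\label{theo2}
$$
P^G_C(\ut)=\prod_{\Xi'}
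\bigl(1-u_{\Xi'}\,\ut^{\,\um_{\,\Xi'}}\bigr)^{-\chi(\Xi')} .
$$
\end{theorem}

\begin{proof}
Blow up, $k$ times in succession, all the points where the strict transform of
$C$ meets the exceptional divisor. This gives an invariant modification with a
chain of $k$ new lines at each $a_i$. Let $v'_i$ be the valuation of the last
line of this chain. The difference $v_i(f)-v'_i(f)$ is the intersection number
of the strict transforms of $C_i$ and of the divisor of $f$. If it is not zero,
then the strict transforms of this divisor pass through all $k$ centres on
$C_i$, and $v_i(f)\ge v'_i(f)\ge k$. So $\min(v_i,k)=\min(v'_i,k)$. By
Lemma~\ref{coef}, the Poincar\'e series of $\{v_i\}$ and of $\{v'_i\}$ agree
modulo $(t_1^k,\dots,t_r^k)$.

Apply Theorem~\ref{theo1} to $\{v'_i\}$. The strata $\Xi'$ give the stated
factors, because a curvette at a point $p$ over $\Xi'$ is not affected by the
new blow-ups and has $v'_i(f_p)=m_{\sigma(p)\sigma(i)}$. A new line which is
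not the last in its chain has smooth part $\C^*$. Its stabilizer fixes both
nodes and so acts by rotations, which gives one stratum with $\chi=0$. The
monomials of the strata coming from the last line at $a_i$ are divisible by
$t_i^k$. Hence the formula holds modulo $(t_1^k,\dots,t_r^k)$ for every $k$.
\end{proof}

\end{document}
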